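\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Cb}{\mathcal{C}^{\infty}_b}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp expansions for SDEs driven by fBm]{Sharp estimates and rigidity
for the small time expansion of equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudoin and Coutin expanded $\E f(X_t)$ in powers of $t^{2H}$ when $X$ solves a
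differential equation driven by a fractional Brownian motion. For every
$H>\frac14$ we find the $L^2$ norm of each iterated integral up to a geometric
factor, and we bound the remainder of order $N$ with the optimal factor
$(N!)^{-\min(2H,1)}$. We show that the expansion is that of a heat semigroup only
if $H=\frac12$ or the vector fields commute. For $H\le\frac14$ we show that the
Wong--Zakai approximations lead to an expansion only if the vector fields commute.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main result}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion with Hurst parameter
$H\in(0,1)$, indexed by $\R$. Its coordinates are independent, centered and
Gaussian, with covariance
\[
R(s,t)=\tfrac12\left(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\right).
\]
Write $\Cb$ for the smooth functions on $\R^n$ that are bounded together with each
of their derivatives. Given vector fields $V_1,\dots,V_d$ with coefficients in
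$\Cb$, seen as first order differential operators, we consider the equation
\begin{equation}\label{sde}
X^x_t=x+\sum_{i=1}^d\int_0^tV_i(X^x_s)\,dB^i_s .
\end{equation}

Let $B^m$ be the linear interpolation of $B$ along $2^{-m}\mathbb Z$, let $X^{m,x}$
solve \eqref{sde} with $B^m$ in place of $B$, and put
$\PP^m_tf(x)=\E f(X^{m,x}_t)$. This makes sense for every $H$. When $H>\frac14$,
$X^{m,x}$ converges to the rough path solution $X^x$ of \eqref{sde}, so that
$\PP^m_tf(x)$ converges to
\[
\PP_tf(x)=\E f(X^x_t),\qquad f\in\Cb .
\]
The results on rough paths and Gaussian variables that we use are stated in the
appendix.

For a word $I=(i_1,\dots,i_k)\in\{1,\dots,d\}^k$ we set $|I|=k$ and
$V_I=V_{i_1}\cdots V_{i_k}$. If $H>\frac14$, we also set
\[
\B^I_{s,t}=\int_{s<t_1<\dots<t_k<t}dB^{i_1}_{t_1}\cdots dB^{i_k}_{t_k},
\qquad
\Gamma^H_k=\sum_{|J|=2k}\E\big(\B^J_{0,1}\big)V_J .
\]
Baudoin and Coutin \cite[Theorem 1]{BC} proved that for $H>\frac13$ and fixed $N$,
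\[
\PP_tf(x)=\sum_{k=0}^Nt^{2kH}\Gamma^H_kf(x)+o(t^{(2N+1)H}),\qquad t\to0 .
\]
They computed $\Gamma_1^H$ and $\Gamma^H_2$, and showed that
$\Gamma^H_k=\Delta^k/(2^kk!)$, where $\Delta=\sum_iV_i^2$, if $H=\frac12$ or if the
$V_i$ commute.

Our estimates involve a weight on words. A \emph{run} of a word is a maximal block
of consecutive equal letters. If $I$ has length $k$ and its runs have lengths
$r_1,\dots,r_l$, we define
\[
h=\min\left(H,\tfrac12\right),\qquad
w(I)=\frac{1}{(k!)^{h}\,(r_1!\cdots r_l!)^{\frac12-h}} .
\]
Throughout, $\|\cdot\|_q$ with $q<\infty$ is the norm of $L^q(\mathbb P)$, and
$\|f\|_{C^j}$ is the largest supremum norm of a derivative of $f$ of order at most
$j$. The positive constants $c,C$ depend only on $H$ and $d$, and on $q$ where it
appears. The constant $K$ may also depend on the vector fields. All three may change
from one occurrence to the next.

\begin{theorem}\label{main}
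Let $H>\frac14$.
\begin{enumerate}
\item For every word $I$,
\[
c^{|I|}\,w(I)\le\|\B^I_{0,1}\|_2\le C^{|I|}\,w(I).
\]
\item For all $f\in\Cb$, $N\ge1$ and $t>0$,
\begin{align*}
\Big\|\PP_tf-\sum_{k=0}^Nt^{2kH}\Gamma^H_kf\Big\|_\infty
&\le KC^Nt^{(2N+2)H}\max_{|I|=2N-1}w(I)\|V_If\|_{C^3}\\
&\le K\,\frac{C^Nt^{(2N+2)H}}{(N!)^{2h}}\max_{|I|=2N-1}\|V_If\|_{C^3}.
\end{align*}
\item The exponent $2h$ is optimal when $d\ge2$: there exist a dimension $n$,
vector fields $V_i$, a function $f\in\Cb$ and $M>0$ such that
$\|V_If\|_{C^3}\le M^{|I|+1}$ for all $I$ and
$\|\Gamma^H_kf\|_\infty\ge c^k(k!)^{-2h}$ for all $k\ge1$.
\item The identity $\Gamma^H_k=\Delta^k/(2^kk!)$ holds for both $k=2$ and $k=3$ if
and only if $H=\frac12$ or the $V_i$ commute. It then holds for all $k$.
\end{enumerate}
Let now $H\le\frac14$.
\begin{enumerate}
\setcounter{enumi}{4}
\item If the $V_i$ commute, then $\PP^m_tf$ converges to
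$\exp(\frac12t^{2H}\Delta)f$, which has an expansion to every order. If
$[V_i,V_j](x)\neq0$ for some $i,j$ and $x$, then the expansion fails already at
order zero: there is a compactly supported $f\in\Cb$ such that
\[
\sup_{t>0}\ \limsup_{m\to\infty}\ \PP^m_tf(x)<f(x).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $N$, the range $H>\frac14$ and the order $t^{(2N+2)H}$ follow from the
Euler estimates of Friz and Victoir \cite{FV08,FV}. Equations with a drift are
treated in \cite{NNRT}, and Cass and Ferrucci \cite{CF} give an integral formula for
$\E\B^I_{0,1}$ when $H>\frac14$. What (1)--(3) add is the dependence on the order.
For $H\ge\frac12$ the upper bound in (1), and criteria for the convergence of the
series, are known \cite{BA,NNRT,BZ,Pa}. For $\frac14<H<\frac12$ the closest result
we know is that of Chevyrev and Lyons \cite{CL}, based on \cite{CLL}: the
expectations $\E\B^I_{0,1}$ decay faster than any geometric sequence in $|I|$.
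Corollary \ref{esig} gives the rate. We do not identify the best constants $c$ and
$C$.
\end{remark}

\begin{remark}
A remark in Section 2 of the arXiv version of \cite{BC} announces that the formula
$\PP_t=\exp(\frac12t^{2H}\Delta)$ is specific to commuting vector fields, but that
text contains no proof. Assertion (4) proves it for $H\ne\frac12$.
\end{remark}

\begin{remark}
For $H\le\frac14$ the L\'evy area of $B^m$ diverges \cite{CQ}. Hairer \cite{Ha}
proved that if a mollified noise is multiplied by a suitable vanishing constant, the
solutions converge to a diffusion along the brackets $[V_i,V_j]$. We take from his
work the role of this diffusion and the use of rough paths of step four. Assertion
(5) concerns the undamped equation, for which a fixed time $t$ is an unbounded time
for that diffusion. It says nothing about the rough paths above $B$ built by other
procedures \cite{NT,Xu}. These cannot be both local and square integrable
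\cite{ChF}.
\end{remark}

\section{Characterization of the commutative case}\label{sec:comm}

Suppose first that the $V_i$ commute, and let
$F(x,y)=e^{y_1V_1}\circ\dots\circ e^{y_dV_d}(x)$. As in \cite[Section 2]{BC}, the
chain rule gives $X^{m,x}_t=F(x,B^m_t)$. Hence, for every $H\in(0,1)$,
\[
\lim_{m\to\infty}\PP^m_tf(x)=\E f(F(x,B_t))=\exp\left(\tfrac12t^{2H}\Delta\right)f(x).
\]
Taylor's formula for this contraction semigroup gives the first half of (5).

The rest of the section proves the converse contained in (4). We start from a
variance formula, which for $H<\frac12$ can be found in \cite{BJ}.

\begin{lemma}\label{var}
If $\varphi$ is a step function on $[0,T]$, then
\[
\Var\int_0^T\varphi\,dB^1=\int_0^T\varphi(s)^2\,\partial_sR(s,T)\,ds
+\frac{H(1-2H)}2\iint_{[0,T]^2}\frac{(\varphi(s)-\varphi(t))^2}{|s-t|^{2-2H}}\,ds\,dt .
\]
Moreover $\partial_sR(s,T)=H(s^{2H-1}+(T-s)^{2H-1})>0$.
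\end{lemma}

\begin{proof}
Let $\varphi=\varphi_a$ on the intervals $D_a$ of a subdivision, and let $c_{ab}$ be
the covariance of the increments of $B^1$ on $D_a$ and $D_b$. The variance is
\[
\sum_{a,b}c_{ab}\varphi_a\varphi_b=\sum_a\varphi_a^2\sum_bc_{ab}
-\frac12\sum_{a\ne b}c_{ab}(\varphi_a-\varphi_b)^2 .
\]
Here $\sum_bc_{ab}=\int_{D_a}\partial_sR(s,T)ds$, and
$c_{ab}=H(2H-1)\iint_{D_a\times D_b}|s-t|^{2H-2}dsdt$ if $a\ne b$.
\end{proof}

\begin{lemma}\label{vH}
Let $\rho(s)=R(s,1)$ and $Z=\int_0^1(2\rho-1)\,dB$. The Gaussian vectors $Z$ and
$B_1$ are independent, and $v(H)=\Var Z^1$ equals $\frac13$ if and only if
$H=\frac12$.
\end{lemma}

\begin{proof}
The function $\rho$ increases continuously from $0$ to $1$. By summation by parts,
the Riemann sums of $Z$ converge in $L^2$. Thus
$\E(Z^1B^1_1)=\int_0^1(2\rho-1)d\rho=0$. Now apply Lemma \ref{var} to these Riemann
sums. The first term tends to $\int_0^1(2\rho-1)^2d\rho=\frac13$. By Fatou's lemma
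the double integral has a positive lower limit. So $v(H)-\frac13$ has the sign of
$1-2H$.
\end{proof}

We set
\[
\LL=\sum_{i,j=1}^d[V_i,V_j]^2 .
\]
Since $\LL=2\sum_{i,j}(V_iV_j)^2-2\sum_iV_i\Delta V_i$ and
$\sum_i[V_i,[V_i,\Delta]]=2\Delta^2-2\sum_iV_i\Delta V_i$, we have for all real
$a_1,a_2,a_3$
\begin{multline}\label{alg}
a_1\Delta^2+a_2\sum_{i,j}(V_iV_j)^2+a_3\sum_iV_i\Delta V_i\\
=(a_1+a_2+a_3)\Delta^2-\frac{a_2+a_3}2\sum_i[V_i,[V_i,\Delta]]+\frac{a_2}2\LL .
\end{multline}

\begin{proposition}
Let $H>\frac14$, $H\ne\frac12$. If $\Gamma^H_2=\Delta^2/8$ and
$\Gamma^H_3=\Delta^3/48$, then the $V_i$ commute.
\end{proposition}

\begin{proof}
Since $\Gamma^H_1=\Delta/2$, the assumption says that $\Gamma^H_k=\Gamma^{1/2}_k$
for $k\le3$. Fix $x\in\R^n$ and $\phi\in\Cb$ with $\phi(x)=0$, and consider the
formal series
\[
\Phi=\sum_{k\ge1}\varepsilon^kF_k,\qquad F_k=\sum_{|I|=k}V_I\phi(x)\B^I_{0,1}.
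\]
By the Leibniz rule and the shuffle identity,
$\Phi^r=\sum_I\varepsilon^{|I|}V_I(\phi^r)(x)\B^I_{0,1}$. Integrals of odd order are
centered, so $\E\Phi^r=\sum_k\varepsilon^{2k}\Gamma^H_k(\phi^r)(x)$. The coefficient
of $\varepsilon^6$ in the fourth cumulant of $\Phi$ is therefore the same for the
parameters $H$ and $\frac12$. In terms of joint cumulants $\kappa$, this coefficient
is
\begin{equation}\label{cum}
4\kappa(F_1,F_1,F_1,F_3)+6\kappa(F_1,F_1,F_2,F_2).
\end{equation}

Put $u_i=V_i\phi(x)$ and $M_{ij}=V_iV_j\phi(x)$. Then $\E(F_1B_s)=\rho(s)u$. Let
$F_k^\lambda$ be $F_k$ computed along $B+\lambda\rho u$. By the Cameron--Martin
formula, the two cumulants in \eqref{cum} are $\partial^3_\lambda\E F_3^\lambda$ and
$\partial^2_\lambda\Var F_2^\lambda$ at $\lambda=0$.

The polynomial $F_3^\lambda$ is cubic, and its leading coefficient is $F_3$ computed
along the line segment $\rho u$. So the first cumulant equals
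$\sum_{i,j,k}u_iu_ju_kV_iV_jV_k\phi(x)$, which does not depend on $H$. Next,
$F_2^\lambda-F_2-\lambda G$ is deterministic, where
\begin{align*}
G&=\sum_{i,j}M_{ij}\Big(u_i\int_0^1\rho\,dB^j+u_j\int_0^1B^i\,d\rho\Big)\\
&=\frac12\sum_{i,j}u_i(M_{ij}+M_{ji})B^j_1+\frac12\sum_{i,j}u_i(M_{ij}-M_{ji})Z^j .
\end{align*}
The second cumulant is $2\Var G$. By Lemma \ref{vH}, \eqref{cum} is the sum of a
quantity that does not depend on $H$ and of
\[
3v(H)\sum_j\Big(\sum_iV_i\phi(x)\,[V_i,V_j]\phi(x)\Big)^2 .
\]
As $v(H)\ne v(\frac12)$, each inner sum vanishes, for all $x$ and $\phi$. This means
that the second order symbol of
$[\Delta,V_j]=\sum_i(V_i[V_i,V_j]+[V_i,V_j]V_i)$ is zero. Hence $[V_j,\Delta]$ has
order at most one, and so has $[V_j,[V_j,\Delta]]$.

By \cite[Section 4]{BC}, for every $H>\frac14$ the operator $\Gamma^H_2$ is the left
side of \eqref{alg} with $a_1+a_2+a_3=\frac18$ and
\[
a_2=\frac H4\Big(\frac1{4H-1}-\int_0^1s^{2H-1}(1-s)^{2H-1}ds\Big)
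=\frac H8\int_0^1\big(s^{2H-1}-(1-s)^{2H-1}\big)^2ds .
\]
So $a_2>0$. Since $\Gamma^H_2=\Delta^2/8$, \eqref{alg} shows that $\LL$ has order at
most one. Its second order symbol is the sum of the squares of the symbols of the
$[V_i,V_j]$, so these vector fields vanish.
\end{proof}

The other implication in (4) is in \cite{BC}.

\section{Uniform asymptotic development of $\PP_t$}

In this section $H>\frac14$. We deduce (2) and (3) from (1), which is proved
independently in Section \ref{sec:int}. Fix $x$, write $X=X^x$, and set
\[
\RR^j_{u,v}g=g(X_v)-\sum_{|I|<j}V_Ig(X_u)\B^I_{u,v}.
\]
Lemma \ref{davie} and scaling give, for all $0\le u\le v$,
\begin{equation}\label{low}
\|\RR^j_{u,v}g\|_4\le K\|g\|_{C^j}(v-u)^{jH},\qquad 1\le j\le4 .
\end{equation}
From $a!\,b!\le(a+b)!\le2^{a+b}a!\,b!$ we also get, for concatenated words,
\begin{equation}\label{wprop}
w(LJ)\le w(J),\qquad w(J)w(J')\le2^{|JJ'|/2}w(JJ').
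\end{equation}

\begin{theorem}\label{strong}
For $f\in\Cb$, $k\ge1$ and $t>0$,
\[
\|\RR^{k+3}_{0,t}f\|_2\le KC^kt^{(k+3)H}\Lambda_k,\qquad
\Lambda_k=\max_{|I|=k}w(I)\|V_If\|_{C^3}.
\]
\end{theorem}

\begin{proof}
We view $\RR^k_{0,t}f$ as an integral of $V_If(X_s)$ against $s\mapsto-\B^I_{s,t}$,
and run Gubinelli's sewing argument \cite{Gu} in $L^2$. For $0\le u\le v\le t$,
$|L|\le2$ and $|I|=k$, put
\[
T^{L,I}_{u,v}=\sum_{I=JJ',\ J\ne\emptyset}\B^{LJ}_{u,v}\B^{J'}_{v,t},\qquad
A_{u,v}=\sum_{|L|\le2,\ |I|=k}V_{LI}f(X_u)\,T^{L,I}_{u,v}.
\]
By (1), \eqref{hyper} and \eqref{wprop},
\[
\|T^{L,I}_{u,v}\|_4\le C^kw(I)(v-u)^{(|L|+1)H}t^{(k-1)H}.
\]
Chen's identity gives
$T^{L,I}_{u,v}=\B^{LI}_{u,t}-\sum_{L=L'L''}\B^{L'}_{u,v}\B^{L''I}_{v,t}$, and then
$T^{L,I}_{u,v}=T^{L,I}_{u,s}+\sum_{L=L'L''}\B^{L'}_{u,s}T^{L'',I}_{s,v}$ for
$u\le s\le v$. Therefore
\[
A_{u,s}+A_{s,v}-A_{u,v}=\sum_{|L|\le2,\ |I|=k}
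\RR^{3-|L|}_{u,s}(V_{LI}f)\,T^{L,I}_{s,v}.
\]
Using \eqref{low} and $\|V_{LI}f\|_{C^{3-|L|}}\le K\|V_If\|_{C^3}$, we obtain
\begin{equation}\label{defect}
\|A_{u,s}+A_{s,v}-A_{u,v}\|_2\le KC^k\Lambda_k\,t^{(k-1)H}(v-u)^{4H}.
\end{equation}

Let $\Sigma_l$ be the sum of the $A_{u,v}$ over the subdivision of $[0,t]$ into
$2^l$ equal intervals. To find its limit, put
$\Xi_u=\sum_{|J|<k}V_Jf(X_u)\B^J_{u,t}$. By Chen's identity,
\[
\Xi_u+A_{u,v}=\sum_{|J'|<k,\ |JJ'|\le k+2}V_{JJ'}f(X_u)\B^J_{u,v}\B^{J'}_{v,t},
\]
so that
\begin{equation}\label{xi}
\Xi_v-\Xi_u-A_{u,v}=\sum_{|J'|<k}\RR^{k+3-|J'|}_{u,v}(V_{J'}f)\,\B^{J'}_{v,t}.
\end{equation}
Each remainder here has order at least $4$, so it differs from $\RR^4$ by terms
containing iterated integrals of order at least $4$. Hence, for fixed $k,f,t$, the
right side is $O((v-u)^{4H})$ in $L^2$. Since $4H>1$, $\Sigma_l$ converges to
$\Xi_t-\Xi_0$. For $(u,v)=(0,t)$, \eqref{xi} reads
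$\Xi_t-\Xi_0-\Sigma_0=\RR^{k+3}_{0,t}f$. By \eqref{defect},
\[
\|\RR^{k+3}_{0,t}f\|_2\le\sum_{l\ge0}\|\Sigma_{l+1}-\Sigma_l\|_2
\le KC^k\Lambda_k\,t^{(k+3)H}\sum_{l\ge0}2^{l(1-4H)} .\qedhere
\]
\end{proof}

Taking $k=2N-1$ and expectations gives the first inequality of (2). The second one
follows from $w(I)\le(|I|!)^{-h}$ and $(2N-1)!\ge2^{-N}(N!)^2$. We note an immediate
consequence.

\begin{corollary}
Assume that $\|V_If\|_{C^3}\le M^{|I|+1}(|I|!)^\gamma$ for all $I$. If $\gamma<h$,
then $\sum_kt^{2kH}\Gamma^H_kf$ converges uniformly on $\R^n$ to $\PP_tf$ for every
$t>0$. If $\gamma=h$, it does so for $t$ small enough.
\end{corollary}

We do not claim that this range of $\gamma$ is the largest possible. The exponent in
(2), however, cannot be increased, because the left side of (2) is asymptotic to
$t^{(2N+2)H}\|\Gamma^H_{N+1}f\|_\infty$ as $t\to0$ in the following example.

\begin{proof}[Proof of (3)]
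The state space is the real vector space of triples $(A_1,A_2,z)$, where
$z\in\mathbb C^2\otimes\mathbb C^2$ and $A_1,A_2$ are skew-Hermitian operators on
$\mathbb C^2\otimes\mathbb C^2$. Let $\chi$ be a smooth compactly supported function
of $(A_1,A_2,|z|^2)$, equal to $1$ when $\|A_1\|,\|A_2\|,|z|\le1$. Let $\psi(z)$ be
the sum of the four coordinates of $z$. We take
\[
V_i=\chi\cdot(0,0,A_iz)\quad(i=1,2),\qquad V_i=0\quad(i>2),\qquad
f=\chi\operatorname{Re}\psi(z).
\]
Since $V_i\chi=0$, we have
$V_If=\chi^{k+1}\operatorname{Re}\psi(A_{i_k}\cdots A_{i_1}z)$ for
$I\in\{1,2\}^k$. This gives $\|V_If\|_{C^3}\le M^{|I|+1}$.

For a pair $A=(A_1,A_2)$ of arbitrary operators, consider the homogeneous polynomial
\[
\Pi(A)=\sum_{I\in\{1,2\}^{2k}}\E(\B^I_{0,1})\,
\psi\big(A_{i_{2k}}\cdots A_{i_1}(e_1\otimes e_1)\big).
\]
Choosing $z=e^{i\theta}e_1\otimes e_1$ shows that
$|\Pi(A)|\le\|\Gamma^H_kf\|_\infty$ for skew-Hermitian $A_i$ of norm at most $1$. By
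polarization, the symmetric $2k$-linear form of $\Pi$ is bounded by
$e^{2k}\|\Gamma^H_kf\|_\infty$ on such pairs. An operator of norm at most $2$ is
$A'+iA''$ with $A',A''$ skew-Hermitian of norm at most $2$. Thus
\[
|\Pi(A)|\le(4e)^{2k}\|\Gamma^H_kf\|_\infty\qquad\text{whenever }\|A_1\|,\|A_2\|\le2 .
\]
Define $E_1,E_2$ on $\mathbb C^2$ by $E_1e_1=e_2$, $E_2e_2=e_1$ and
$E_1e_2=E_2e_1=0$. Take $A_i=E_i\otimes1+y\,(1\otimes E_i)$ with $|y|=1$. If $J_j$
is the alternating word $(1,2,1,\dots)$ of length $j$, the shuffle identity gives
\[
\Pi(A)=\sum_{j=0}^{2k}y^j\,\E\big(\B^{J_{2k-j}}_{0,1}\B^{J_j}_{0,1}\big).
\]
By Cauchy's inequality for the coefficient of $y^k$, and by (1),
\[
(4e)^{2k}\|\Gamma^H_kf\|_\infty\ge\|\B^{J_k}_{0,1}\|_2^2\ge c^k(k!)^{-2h}.\qedhere
\]
\end{proof}

\section{Size of the iterated integrals of the fractional Brownian motion}
\label{sec:int}

This section proves (1). We call a random variable \emph{local to} an interval if it
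is a measurable function of the increments of $B$ in that interval. For $H<\frac12$,
the next lemma replaces the independence of increments. Its constants do not depend
on the number of intervals.

\begin{lemma}\label{dec}
Let $0<H<\frac12$. Let $F_1,\dots,F_l\in L^2$ be local to intervals
$D_1,\dots,D_l\subset[0,T]$ with disjoint interiors. Then
\[
\E\prod_j|F_j|\le\prod_j\|F_j\|_2,\qquad \Var\sum_jF_j\le2\sum_j\Var F_j .
\]
\end{lemma}

\begin{proof}
Let $\varphi_j$ be a step function supported in $D_j$, and apply Lemma \ref{var} to
$\sum_j\varphi_j$. The first term is additive in $j$. In the second, for almost
every $(s,t)$, at most two of the differences $\varphi_j(s)-\varphi_j(t)$ are
nonzero. Both terms are nonnegative, so
\[
\Var\sum_j\int\varphi_j\,dB^1\le2\sum_j\Var\int\varphi_j\,dB^1 .
\]
The coordinates of $B$ are independent, so Theorem \ref{cdp} gives the first
inequality when each $F_j$ depends on finitely many increments. Martingale
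convergence and Fatou's lemma give the general case.

For bounded centered $F_j$, apply the first inequality to $1+\varepsilon F_j$ and
compare the terms in $\varepsilon^2$. This gives
$\sum_{i<j}\E F_iF_j\le\frac12\sum_j\E F_j^2$. The second inequality follows by
density.
\end{proof}

Suppose that the $F_j$ are Wiener polynomials whose degrees add up to at most $k$.
The lemma applied to the $F_j^2$, and \eqref{hyper}, give
\begin{equation}\label{prod}
\Big\|\prod_jF_j\Big\|_2\le\prod_j\|F_j\|_4\le3^{k/2}\prod_j\|F_j\|_2 .
\end{equation}

\begin{proposition}
If $H>\frac14$, then $\|\B^I_{0,1}\|_2\le C^{|I|}w(I)$.
\end{proposition}

\begin{proof}
Let $k=|I|\ge1$. If $H\ge\frac12$, the increments of $B^1$ are nonnegatively
correlated. Wick's formula for $B^m$ then shows that
$0\le\E\B^J_{0,1}\le\E\B^{(1,\dots,1)}_{0,1}=1/(2^kk!)$ for words of length $2k$. By
the shuffle identity, $\|\B^I_{0,1}\|_2^2\le\binom{2k}k/(2^kk!)\le2^k/k!$.

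From now on $\frac14<H<\frac12$. We use
$\|\B^I_{0,k}\|_2=k^{kH}\|\B^I_{0,1}\|_2$ and Chen's identity
\begin{equation}\label{chen}
\B^I_{0,k}=\sum_{I=I_1\cdots I_k}\ \prod_{j=1}^k\B^{I_j}_{j-1,j},
\end{equation}
in which the $I_j$ may be empty. The sum has $\binom{2k-1}k\le4^k$ terms.

\emph{Step 1.} Let $b_k=\max_{|I|=k}\|\B^I_{0,1}\|_2^{1/k}$ and
$b_k^*=\max_{j\le k}b_j$. By \eqref{chen} and \eqref{prod},
\[
k^Hb_k\le4\sqrt3\,b_k^* .
\]
Once $k^H>4\sqrt3$, this forces $b_k<b_k^*$, that is $b^*_k=b^*_{k-1}$. So $b_k^*$
is bounded, and the same inequality gives $b_k\le Ck^{-H}$. Since
$-H\le H-\frac12$, every word $J$ satisfies
\begin{equation}\label{crude}
\|\B^J_{0,1}\|_2\le C^{|J|}(|J|!)^{-H}\le C^{|J|}(|J|!)^{H-\frac12}.
\end{equation}

\emph{Step 2.} In a term of \eqref{chen}, call $[j-1,j]$ \emph{marked} if $I_j$
contains the first letter of a run of $I$. Call \emph{gap} a maximal interval made
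of unmarked unit intervals. Group the terms that have the same marked intervals,
carrying the same positions of $I$. Within a group, the letters carried by a gap are
fixed and belong to a single run, and they are distributed freely among its unit
intervals. By Chen's identity the sum of the group is therefore
$\prod_D\B^{J_D}_D$. Here $D$ ranges over the marked intervals and the gaps, and
$J_D$ is the part of $I$ carried by $D$.

If $D$ is a gap and $r=|J_D|$, then $\B^{J_D}_D$ is the $r$-th power of an increment
divided by $r!$. Since $|D|^r\le e^{|D|}r!$,
\[
\|\B^{J_D}_D\|_2\le|D|^{rH}(2^r/r!)^{1/2}\le C^re^{|D|}(r!)^{H-\frac12}.
\]
The last bound also holds for marked intervals, by \eqref{crude}.

A run meets at most three of the words $J_D$: that of the marked interval where it
starts, that of the following gap, and that of the next marked interval. Hence
$\prod_jr_j!\le3^k\prod_D|J_D|!$. By \eqref{prod}, each group has norm at most
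$C^k\prod_j(r_j!)^{H-\frac12}$. There are at most $4^k$ groups, and
$k^{-kH}\le(k!)^{-H}$.
\end{proof}

\begin{proposition}
If $H>\frac14$, then $\|\B^I_{0,1}\|_2\ge c^{|I|}w(I)$.
\end{proposition}

\begin{proof}
Let $k=|I|\ge1$. Let $\xi\neq0$ be in the first chaos, and assume that
$\gamma_s=\E(\xi B_s)$ is linear between consecutive integers. Let $T$ be a positive
integer, and let $\gamma^I$ be the iterated integral of $\gamma$ on $[0,T]$. Apply
the Cameron--Martin formula to $B^m$ and let $m\to\infty$. This shows that
$\E(\B^I_{0,T}e^{\lambda\xi-\lambda^2\|\xi\|_2^2/2})$ is a polynomial in $\lambda$
whose coefficient of degree $k$ is $\gamma^I$. The coefficient of $\lambda^k$ in the
exponential is a Hermite polynomial in $\xi$, of norm $\|\xi\|_2^k/\sqrt{k!}$. Thus
\begin{equation}\label{test}
\|\B^I_{0,T}\|_2\ge\sqrt{k!}\,|\gamma^I|\,\|\xi\|_2^{-k}.
\end{equation}

For step functions $\varphi$, the variance of $\int\varphi\,dB^1$ is a constant
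multiple of $\int|\hat\varphi(y)|^2|y|^{1-2H}dy$. Moreover
$\int|\hat{\mathbf 1}_{[0,1]}(y)|^2|y|^{2H-1}dy<\infty$. By Plancherel's identity
and the Cauchy--Schwarz inequality, $\int\varphi\,dB^1\mapsto\int_0^1\varphi$ is
then a bounded linear form on the first chaos. We use the Riesz theorem, scaling and
stationarity. For each interval $D$ and each $i$, they give $\xi^i_D$ in the first
chaos of $B^i$ with
\[
\|\xi^i_D\|_2^2=C|D|,\qquad
\E\big(\xi^i_D(B^i_t-B^i_s)\big)=|D|^{H-\frac12}\,\big|[s,t]\cap D\big| .
\]

If $H\ge\frac12$, take $T=1$ and $\xi=\sum_i\xi^i_{[0,1]}$. Then $\gamma^I=1/k!$,
and \eqref{test} is the claim.

If $H<\frac12$, take $T=k$ and cut $[0,k]$ into consecutive intervals
$D_1,\dots,D_l$ of lengths $r_1,\dots,r_l$. Let $a_j$ be the letter of the $j$-th
run. Averaging over all choices shows that there are signs for which
$\xi=\sum_j\pm\xi^{a_j}_{D_j}$ satisfies $\|\xi\|_2^2\le Ck$. On $D_j$ the path
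$\gamma$ moves by $\pm r_j^{H+1/2}$ along the axis $a_j$. The only way to cut $I$
into $l$ constant words is to cut it into its runs. So Chen's identity for $\gamma$
has one nonzero term, and
\[
|\gamma^I|=\prod_j\frac{r_j^{r_j(H+\frac12)}}{r_j!}\ge\prod_j(r_j!)^{H-\frac12}.
\]
We conclude by \eqref{test}, scaling and $k^k\le e^kk!$.
\end{proof}

This proves (1). For the coefficients of $\Gamma^H_k$ it has the following
consequence.

\begin{corollary}\label{esig}
If $H>\frac14$ and $d\ge2$, then for all $k\ge1$,
\[
\frac{c^k}{(k!)^{2h}}\le\max_{|I|=2k}\big|\E\B^I_{0,1}\big|\le\frac{C^k}{(k!)^{2h}} .
\]
\end{corollary}

\begin{proof}
The upper bound is contained in (1). For the lower bound, apply (1) to the
alternating word $J_k$, and note that $(\B^{J_k}_{0,1})^2$ is a sum of at most $4^k$
iterated integrals of order $2k$.
\end{proof}

\section{Failure of the development for $H\le\frac14$}

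We now assume $H\le\frac14$ and $d\ge2$. Let $\QQ_\tau=e^{\tau\LL}$ be the semigroup
of the diffusion
\[
dY=\sqrt2\,\sum_{i,j}[V_i,V_j](Y)\circ dW^{ij},
\]
where the $W^{ij}$ are independent Brownian motions. It preserves $\Cb$ and the
continuous functions vanishing at infinity, and for $f\in\Cb$ the norm
$\|\QQ_\tau f\|_{C^5}$ is locally bounded in $\tau$ (see \cite[Chapter V]{IW}).

\begin{theorem}\label{fast}
For all $f\in\Cb$, $t>0$ and $\tau>0$,
\[
\limsup_{m\to\infty}\ \sup_x\PP^m_tf(x)\le\sup_y\QQ_\tau f(y).
\]
\end{theorem}

Let us first see that this completes (5). Suppose that $[V_i,V_j](x)\ne0$. Choose a
compactly supported $f\in\Cb$ with $0\le f\le1$ and $\{f=1\}=\{x\}$. If
$\sup\QQ_1f=1$, the supremum is attained at some $y$, and the diffusion started at
$y$ satisfies $Y_1=x$ almost surely. By the Stroock--Varadhan theorem
\cite[Chapter VI]{IW}, the support of $Y_1$ contains $e^{r[V_i,V_j]}(y)$ for all
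real $r$. So $y=x$ and $[V_i,V_j](x)=0$, a contradiction. Hence
$\sup\QQ_1f<1=f(x)$.

Three lemmas are needed for Theorem \ref{fast}. Let $\Sg^I_{s,t}$ be the iterated
integrals of the interpolation of $B$ at the integers. For integers $\nu\ge0$ define
$\sigma_\nu>0$ by
\[
\sigma_\nu^4=\E\big((\Sg^{12}_{0,2^\nu})^2\big).
\]

\begin{lemma}\label{sigma}
For $\mu\le\nu$,
\[
\sigma_\nu\ge c\,2^{\nu/4},\qquad\sigma_\mu\le C2^{(\mu-\nu)/4}\sigma_\nu,\qquad
\sigma_{\nu+1}\le C\sigma_\nu .
\]
Moreover $2^{\nu H}/\sigma_\nu\to0$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
Let $T=2^\nu$. We have $\Sg^{12}_{0,T}=\int_0^T\varphi\,dB^2$, where $\varphi$ equals
$\varphi_a=\frac12(B^1_{a-1}+B^1_a)$ on $(a-1,a)$. For $j\ge1$,
\[
\E(\varphi_{a+j}-\varphi_a)^2=\tfrac14\big(2j^{2H}+(j+1)^{2H}+(j-1)^{2H}-2\big)
\in\big[\tfrac14j^{2H},\,j^{2H}\big].
\]
Apply Lemma \ref{var} conditionally on $B^1$. The mean of the first term lies in
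$(0,T^{4H}]$. The mean of the second is comparable to $\sum_{j<T}(T-j)j^{4H-2}$. So
$\sigma_\nu^4$ is comparable to $2^\nu$ if $H<\frac14$, and to $(\nu+1)2^\nu$ if
$H=\frac14$.
\end{proof}

\begin{lemma}\label{four}
Let $\omega_\nu$ be the $\frac92$-variation norm of the rough path $\Sg$ on
$[0,2^\nu]$. Then $\|\omega_\nu\|_q\le C\sigma_\nu$ for every $q<\infty$, and for
$g\in\Cb$,
\[
\Big\|\sum_{|I|=4}\E\big(\Sg^I_{0,2^\nu}\big)V_Ig-\frac{\sigma_\nu^4}4\LL g\Big\|_\infty
\le K2^{2\nu H}\sigma_\nu^2\,\|g\|_{C^4}.
\]
\end{lemma}

\begin{proof}
Write $\Sg^I_\nu=\Sg^I_{0,2^\nu}$. We first prove that
\begin{equation}\label{levels}
\|\Sg^I_\nu\|_2\le C\sigma_\nu^{|I|},\qquad|I|\le4 .
\end{equation}
This is clear for $|I|\le2$. Let $D^-,D^+$ be the halves of a dyadic interval
$D\subset[0,2^\nu]$. By Chen's identity,
\[
\Sg^I_\nu=\sum_{|D|=1}\Sg^I_D+\sum_{\mu=0}^{\nu-1}\ \sum_{|D|=2^{\mu+1}}\
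\sum_{I=JJ'}\Sg^J_{D^-}\Sg^{J'}_{D^+},
\]
with $J,J'$ nonempty. The term indexed by $D$ is local to $D$. We apply the variance
bound of Lemma \ref{dec} at each scale, and then \eqref{hyper}:
\begin{equation}\label{rec}
\|\Sg^I_\nu-\E\Sg^I_\nu\|_2\le C2^{\nu/2}
+C\sum_{\mu<\nu}2^{(\nu-\mu)/2}\sum_{I=JJ'}\|\Sg^J_\mu\|_2\|\Sg^{J'}_\mu\|_2 .
\end{equation}
If $|I|=3$, the mean is zero and the products are at most
$C2^{\mu H}\sigma_\mu^2\le C2^{\mu H}2^{(\mu-\nu)/2}\sigma_\nu^2$. Hence
\begin{equation}\label{three}
\|\Sg^I_\nu\|_2\le C2^{\nu H}\sigma_\nu^2\le C\sigma_\nu^3,\qquad|I|=3 .
\end{equation}
If $|I|=4$, the products are at most $C\sigma_\mu^4\le C2^{\mu-\nu}\sigma_\nu^4$, so
the right side of \eqref{rec} is at most $C\sigma_\nu^4$. By Wick's formula the mean
has the form
\[
\E\Sg^I_\nu=a_1\delta_{i_1i_2}\delta_{i_3i_4}+a_2\delta_{i_1i_3}\delta_{i_2i_4}
+a_3\delta_{i_1i_4}\delta_{i_2i_3},
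\]
and the shuffle identity gives
\[
a_1+a_2+a_3=\tfrac18\,2^{4\nu H},\qquad
2a_1+a_2+a_3=\E\big(\Sg^1_\nu\Sg^{122}_\nu\big),\qquad
4a_1+2a_2=\sigma_\nu^4 .
\]
By \eqref{three}, the numbers $a_1$, $a_2+a_3$ and $a_2-\frac12\sigma_\nu^4$ are at
most $C2^{2\nu H}\sigma_\nu^2$ in absolute value. This proves \eqref{levels}.
Together with \eqref{alg}, it also proves the second claim of the lemma.

The first claim follows by Kolmogorov's chaining. If $D\subset[0,2^\nu]$ is dyadic
of length $2^{\nu-j}$, the Carnot--Carath\'eodory norm $|\Sg_D|_{cc}$ is at most
$C\sigma_\nu2^{-j/4}$ in $L^q$. For $j\le\nu$ this comes from \eqref{levels},
\eqref{hyper} and Lemma \ref{sigma}. For $j>\nu$ it holds because the path is linear
on $D$ and $\sigma_\nu\ge c2^{\nu/4}$. Hence $U=\sup_D2^{2j/9}|\Sg_D|_{cc}$
satisfies
\[
\E U^q\le C\sigma_\nu^q\sum_{j\ge0}2^{j-jq/36}\le C\sigma_\nu^q,\qquad q>36 .
\]
Up to its endpoints, any interval is a union of nonoverlapping dyadic intervals with
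at most two of each length. Therefore $|\Sg_{u,v}|_{cc}\le CU(2^{-\nu}(v-u))^{2/9}$,
and $\omega_\nu\le CU$.
\end{proof}

\begin{lemma}\label{step}
Let $\delta=2^{\nu-m}$ and $\sigma=2^{-mH}\sigma_\nu$, and assume $\sigma\le1$. For
$s\in2^{-m}\mathbb Z$, $s\ge0$, and $g\in\Cb$,
\[
\Big\|\PP^m_{s+\delta}g-\PP^m_sg-\frac{\sigma^4}4\PP^m_s\LL g\Big\|_\infty
\le K\|g\|_{C^5}(\delta^H+\sigma^5).
\]
\end{lemma}

\begin{proof}
Let $S^I$ be the iterated integrals of $B^m$ on $[s,s+\delta]$, and let $\omega$ be
the corresponding $\frac92$-variation norm. By scaling and Lemma \ref{four},
$\|\omega\|_q\le C\sigma$. Also $\delta^H\le C\sigma$. Lemma \ref{davie} gives
\[
\E\Big|g(X^{m,x}_{s+\delta})-\sum_{|I|\le4}V_Ig(X^{m,x}_s)S^I\Big|
\le K\|g\|_{C^5}\sigma^5 .
\]

We next separate $S^I$ from the past. By the representation of Mandelbrot and Van
Ness \cite{MVN}, there is a two-sided Brownian motion $W$ whose increments before
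$s$ determine $B$ on $[0,s]$, and such that $B_t-B_s=\tilde B_t+\bar B_t$ for
$t\ge s$, where
\[
\tilde B_t=c_H\int_s^t(t-r)^{H-\frac12}dW_r,\qquad
\bar B_t=c_H\int_{-\infty}^s\big((t-r)^{H-\frac12}-(s-r)^{H-\frac12}\big)dW_r .
\]
The process $\tilde B$ is independent of $X^{m,x}_s$. The process $\bar B$ is
differentiable for $t>s$, and its derivative has $L^q$ norm $C(t-s)^{H-1}$. So the
length $\lambda$ of its interpolation on $[s,s+\delta]$ satisfies
$\|\lambda\|_q\le C\delta^H$.

Let $\tilde S^I$ be the iterated integrals of the interpolation of $\tilde B$.
Expand $d\tilde B^m=dB^m-d\bar B^m$, and integrate first in the variables that carry
$dB^m$. For $|I|\le4$ this gives
$|\tilde S^I-S^I|\le C\sum_{j=1}^{|I|}\lambda^j\omega^{|I|-j}$, whence
$\|\tilde S^I-S^I\|_1\le C\delta^H$. By independence,
\[
\big|\E\big(V_Ig(X^{m,x}_s)S^I\big)-\E(S^I)\,\PP^m_sV_Ig(x)\big|
\le K\|g\|_{C^4}\delta^H .
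\]
Finally, $\E S^I=0$ if $|I|$ is odd, and $|\E S^I|\le\delta^{2H}$ if $|I|=2$. By
Lemma \ref{four}, the words of length four contribute $\frac14\sigma^4\PP^m_s\LL g$,
up to an error $K\|g\|_{C^4}\delta^{2H}\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Fix $\eta\in(0,1)$. For large $m$, let $\nu$ be the largest integer such that
$\sigma=2^{-mH}\sigma_\nu\le\eta$, and let $\delta=2^{\nu-m}$. Then $\nu\to\infty$
as $m\to\infty$, and Lemma \ref{sigma} gives
\begin{equation}\label{choice}
c\eta\le\sigma\le\eta,\qquad\delta^H=\sigma\,2^{\nu H}/\sigma_\nu\to0 .
\end{equation}
Put $\theta=\sigma^4/4$. Since
$\|\QQ_\theta g-g-\theta\LL g\|_\infty\le\theta^2\|\LL^2g\|_\infty$, Lemma
\ref{step} implies
\[
\|\PP^m_{s+\delta}g-\PP^m_s\QQ_\theta g\|_\infty\le K\|g\|_{C^5}(\delta^H+\sigma^5).
\]
Let $M=\lceil\tau/\theta\rceil$ and $t_m=2^{-m}\lfloor2^mt\rfloor$. By
\eqref{choice}, $M$ is bounded in $m$, so $M\delta<t_m$ for large $m$. Apply the
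last inequality with $g=\QQ_{j\theta}f$ and $s=t_m-(j+1)\delta$, and sum over
$0\le j<M$:
\[
\|\PP^m_{t_m}f-\PP^m_{t_m-M\delta}\QQ_{M\theta}f\|_\infty
\le K'(\sigma^{-4}\delta^H+\sigma),
\]
where $K'$ does not depend on $m$ or $\eta$. Now
$\sup\QQ_{M\theta}f\le\sup\QQ_\tau f$ and
$\|\PP^m_tf-\PP^m_{t_m}f\|_\infty\le K\|f\|_{C^1}2^{-mH}$. Thus the upper limit in
the theorem is at most $\sup\QQ_\tau f+K'\eta$. We let $\eta\to0$.
\end{proof}

\section{Application to invariant measures}

For $H>\frac13$, an invariant probability measure $\mu$ of \eqref{sde} satisfies
$(\Gamma^H_k)^*\mu=0$ for all $k\ge1$ \cite[Section 5]{BC}. For $H\le\frac14$ a
similar equation holds with $\LL$, and it is reached from every starting point. For
instance, if $\QQ_\tau f$ converges uniformly to a constant as $\tau\to\infty$,
Theorem \ref{fast} applied to $\pm f$ shows that $\PP^m_tf$ converges to the same
constant for each $t>0$. Without such an assumption, our statement requires an
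average in time.

\begin{proposition}
Let $H\le\frac14$, $T>0$, and let $\mu_0$ be a probability measure on $\R^n$. Every
vague limit point $\mu$, as $m\to\infty$, of the measures
$\frac1T\int_0^T\mu_0\PP^m_t\,dt$ is a distributional solution of $\LL^*\mu=0$.
\end{proposition}

\begin{proof}
We may assume $d\ge2$. Let $f$ be smooth with compact support, and take
$\eta,\sigma,\delta$ as in \eqref{choice}. Sum Lemma \ref{step} over $s=j\delta$,
$0\le j<\lfloor T/\delta\rfloor$, and multiply by $4\delta/\sigma^4$:
\[
\Big\|\delta\sum_j\PP^m_{j\delta}\LL f\Big\|_\infty
\le K\|f\|_{C^5}\big(\sigma^{-4}\delta+T\sigma^{-4}\delta^H+T\sigma\big).
\]
By Lemmas \ref{davie} and \ref{four},
$\|\PP^m_t\LL f-\PP^m_{j\delta}\LL f\|_\infty\le K\|f\|_{C^3}\sigma$ for
$j\delta\le t\le(j+1)\delta$. Letting $m\to\infty$ and then $\eta\to0$, we find that
$\int_0^T\PP^m_t\LL f\,dt\to0$ uniformly on $\R^n$. Hence $\int\LL f\,d\mu=0$.
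\end{proof}

\section{Appendix: On rough paths and Gaussian variables}

\subsection{Rough paths}
Our reference is \cite{FV}. The coordinates $\mathbf x^I_{s,t}$ of a geometric
$p$-rough path, with $\mathbf x^\emptyset=1$, satisfy Chen's identity
$\mathbf x^I_{s,t}=\sum_{I=JJ'}\mathbf x^J_{s,u}\mathbf x^{J'}_{u,t}$. They also
satisfy the shuffle identity: $\mathbf x^J_{s,t}\mathbf x^{J'}_{s,t}$ is the sum of
the $\mathbf x^I_{s,t}$ over the $\binom{|J|+|J'|}{|J|}$ shuffles $I$ of $J$ and
$J'$.

The Carnot--Carath\'eodory norm $|\mathbf x_{s,t}|_{cc}$ is the least length of a
Lipschitz path whose iterated integrals up to order $\lfloor p\rfloor$ are the
$\mathbf x^I_{s,t}$. It is subadditive over adjacent intervals, and comparable to
$\max_{1\le|I|\le p}|\mathbf x^I_{s,t}|^{1/|I|}$ \cite[Chapter 7]{FV}. The
$p$-variation norm on an interval is the supremum of
$(\sum_a|\mathbf x_{t_a,t_{a+1}}|_{cc}^p)^{1/p}$ over its subdivisions.

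\begin{lemma}\label{davie}
Let $\ell\ge2$ be an integer and $\ell-1<p<\ell$. Let $\mathbf x$ be a geometric
$p$-rough path with $p$-variation norm $\omega$ on $[u,v]$, and let $y$ solve
$dy=\sum_iV_i(y)\,d\mathbf x^i$. For $g\in\Cb$ and $1\le j\le\ell$,
\[
\Big|g(y_v)-\sum_{|I|<j}V_Ig(y_u)\mathbf x^I_{u,v}\Big|\le K\|g\|_{C^j}\,\omega^j,
\]
where $K$ depends only on $p$ and the vector fields.
\end{lemma}

\begin{proof}
If $\omega\ge1$, bound each term separately. Otherwise, take a Lipschitz path of
length at most $\omega$ with the same iterated integrals as $\mathbf x_{u,v}$ up to
order $\ell-1$. Let $z$ be the endpoint of the solution driven by this path and
started at $y_u$. Davie's estimate, in the form of \cite[Theorem 10.14]{FV}, states
that $|y_v-z|\le K\omega^\ell$. With $z$ in place of $y_v$, the claim is Taylor's
formula for an ordinary differential equation.
\end{proof}

Let $H>\frac14$ and $p>1/H$. Along any sequence of subdivisions with vanishing mesh,
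the rough paths of the linear interpolations of $B$ converge in $p$-variation, in
every $L^q$, to one and the same geometric rough path $\B$. The solutions of the
corresponding equations converge in probability. See \cite{CQ} and
\cite[Chapter 15]{FV}. In particular, the $p$-variation norm of $\B$ has all
moments, $\B$ inherits the stationarity and the scaling of the increments of $B$, and
$\B^I_{s,t}$ is local to $[s,t]$.

\subsection{Gaussian variables}
A Wiener polynomial of degree $k$ is an element of the sum of the chaoses of order at
most $k$. Iterated integrals of order $k$ are examples. For such a variable $F$,
hypercontractivity \cite[Chapter 5]{Ja} gives
\begin{equation}\label{hyper}
\|F\|_q\le(q-1)^{k/2}\|F\|_2,\qquad q\ge2 .
\end{equation}
If $\xi$ is in the first chaos and $\gamma_s=\E(\xi B_s)$, the Cameron--Martin
formula states that the law of $B$ under
$e^{\lambda\xi-\lambda^2\|\xi\|_2^2/2}\,\mathbb P$ is the law of $B+\lambda\gamma$
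under $\mathbb P$. Lastly, we use the following case of an inequality of Chen, Dafnis
and Paouris.

\begin{theorem}[{\cite[Theorem 1(i)]{CDP}}]\label{cdp}
Let $G_1,\dots,G_l$ be centered and jointly Gaussian vectors, with covariance matrix
$T=(T_{ij})$ in block form. If $T\le2\operatorname{diag}(T_{11},\dots,T_{ll})$ as
quadratic forms, then for all nonnegative measurable functions $f_j$,
\[
\E\prod_jf_j(G_j)\le\prod_j\|f_j(G_j)\|_2 .
\]
\end{theorem}

\end{document}
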